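\documentclass[11pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CS}{\mathscr{C}}
\newcommand{\ma}{\mathfrak{m}}
\newcommand{\madm}{\mathfrak{m}_{\mathrm{ADM}}}
\newcommand{\miso}{\mathfrak{m}_{\mathrm{iso}}}
\newcommand{\mip}{\mathfrak{m}^{(p)}_{\mathrm{iso}}}
\newcommand{\tm}{\tilde{\mathfrak{m}}}
\newcommand{\nc}{\mathfrak{c}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\dif}{\,\mathrm{d}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Sc}{Sc}

\title[Isocapacitary masses in every dimension]{Nonlinear Isocapacitary Masses and the ADM Mass\\ in Every Dimension}
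\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the $p$-isocapacitary masses, $1\le p<n$, of asymptotically flat manifolds of any dimension $n\ge3$. The case $p=1$ is Huisken's isoperimetric mass. We only ask that the metric tend to the flat one with square integrable first derivatives, and that the negative part of the scalar curvature be integrable. All these masses equal the ADM mass when the latter is nonnegative. When it is negative, they vanish for $p<2$, and they equal $\frac{2(p-1)}{p(n-1)}$ times the ADM mass for $p\ge2$. The proof uses the strong quantitative isoperimetric inequality in place of the monotonicity of the Hawking mass.
\end{abstract}

\maketitle

\section{Introduction}

Huisken~\cite{Hui} proposed to measure the mass of a Riemannian $3$-manifold $(M,g)$ by the extent to which large regions violate the Euclidean isoperimetric inequality. His isoperimetric mass is
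\[
\miso=\sup_{(\Omega_j)}\limsup_{j\to+\infty}\frac{2}{|\partial\Omega_j|_g}\bigg(|\Omega_j|_g-\frac{|\partial\Omega_j|_g^{3/2}}{6\sqrt\pi}\bigg),
\]
where $(\Omega_j)$ ranges over the exhaustions of $M$. Jauregui~\cite{Jau} replaced the perimeter with the electrostatic capacity. Benatti, Fogagnolo and Mazzieri~\cite{BFM} connected the two notions through a family of masses $\mip$ built on the $p$-capacity, and compared them with the ADM mass~\cite{ADM}. They proved in~\cite[Theorem~1.3]{BFM} that
\begin{equation}\label{eq:BFM}
\mip=\miso=\madm
\end{equation}
for $1<p\le2$, on $\CS^1_\tau$-asymptotically flat $3$-manifolds, $\tau>1/2$, with nonnegative scalar curvature, minimal boundary and $H_2(M,\partial M;\mathbb Z)=\{0\}$. The second identity had been obtained by Jauregui and Lee~\cite{JL} and by Chodosh, Eichmair, Shi and Yu~\cite{CESY}, and in~\cite{BFM2} for this range of decay.

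The three-dimensional theory has since been developed further. Benatti~\cite{Ben} showed that $\mip=\miso$ for all $1<p<3$ when the scalar curvature is nonnegative, the boundary is minimal, there is no other compact minimal surface and a Euclidean-type isoperimetric inequality holds. Under these assumptions and $\CS^0_\tau$-decay, $\tau>1/2$, Benatti and Fogagnolo~\cite{BF} identified the common value with an ADM-like mass introduced by Mazurowski and Yao.

In all these works, the upper bound on $\miso$ ultimately comes from the monotonicity of Hawking-type masses. It is therefore tied to dimension $3$ and to the sign of the scalar curvature. In higher dimension, centred coordinate balls are known to recover the ADM mass~\cite{FST,GH}, which gives $\miso\ge\madm$. To our knowledge, the opposite inequality was available only for ends asymptotic to a Schwarzschild metric, through the work of Eichmair and Metzger~\cite{EM}. As for the curvature assumption, Jauregui, Lee and Unger~\cite{JLU} observed that $\miso\ge0$ on every asymptotically flat end, so that~\eqref{eq:BFM} must fail when $\madm<0$. They asked for the value of $\miso$ on the Schwarzschild spaces of negative mass.

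In this paper we determine all the masses $\mip$ in every dimension, with no assumption on the sign of the scalar curvature, on the boundary or on the topology. \emph{All manifolds are smooth, connected and metrically complete, of dimension $n\ge3$, with one end and with compact, possibly empty boundary.}

We write $\omega=|\mathbb S^{n-1}|$. For $1<p<n$, the normalised $p$-capacity of a compact set $K\subset M$ is
\[
\nc_p(K)=\inf\big\{\En_g(v) : v\in\CS^\infty_c(M),\ v\ge1\text{ on }K\big\},\qquad
\En_g(v)=\frac1\omega\Big(\frac{p-1}{n-p}\Big)^{p-1}\int_M|\mathrm{D}v|_g^p\dif\mu_g .
\]
A \emph{domain} is the closure of a nonempty bounded open set with $\CS^1$-boundary that contains $\partial M$. As in~\cite{JLU}, it need not be connected. For a domain $\Omega$ we set $\nc_1(\Omega)=|\partial\Omega|_g/\omega$. A Euclidean ball of radius $r$ then has $\nc_p=r^{n-p}$ for all $1\le p<n$. An \emph{exhaustion} is an increasing sequence of domains that eventually contain any given compact set.

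\begin{Definition}[$p$-isocapacitary mass]\label{def:mass}
Let $1\le p<n$ and
\[
\kappa_p=\frac{2(p-1)}{p(n-1)}\in[0,1).
\]
The quasi-local $p$-isocapacitary mass of a domain $\Omega$ is
\[
\mip(\Omega)=\frac{2(1-\kappa_p)}{\omega\,\nc_p(\Omega)^{\frac{2}{n-p}}}\Big(|\Omega|_g-\frac\omega n\,\nc_p(\Omega)^{\frac{n}{n-p}}\Big).
\]
The $p$-isocapacitary mass $\mip$ of $(M,g)$ is the supremum of $\limsup_{j}\mip(\Omega_j)$ over all exhaustions. We write $\miso$ for $\ma^{(1)}_{\mathrm{iso}}$.
\end{Definition}

For $n=3$ one has $1-\kappa_p=1/p$, and these are the masses of~\cite{Hui,BFM}. For $p=1$ and any $n$, this is the usual extension of Huisken's mass, see~\cite{Jau,GH}. We work under the following asymptotic condition.

\begin{Definition}[finite energy]\label{def:AF}
We say that $(M,g)$ is \emph{asymptotically flat with finite energy} if its end has a chart $x$, onto the complement of a ball in $\R^n$, in which $g_{ij}\to\delta_{ij}$ as $|x|\to+\infty$ and $\partial_kg_{ij}\in L^2$.
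\end{Definition}

This class contains the $\CS^1_\tau$-asymptotically flat manifolds with $\tau>(n-2)/2$, that is, those with $|g-\delta|+|x||\partial g|=O(|x|^{-\tau})$. It also allows rates such as $|x|^{-(n-2)/2}/\log|x|$. At the rate $\tau=(n-2)/2$ the classical ADM integral depends on the chart~\cite{DS}.

Following Bartnik~\cite{Bar} and Chru\'sciel~\cite{Chr}, we write the scalar curvature $\Sc$ as a divergence plus quadratic terms,
\begin{equation}\label{eq:V}
\partial_iV^i=\Sc\sqrt{\det g}+O(|\partial g|^2),\qquad V^i=\sqrt{\det g}\;g^{ij}g^{kl}(\partial_kg_{jl}-\partial_jg_{kl}).
\end{equation}
If the negative part of $\Sc$ is integrable, the divergence theorem shows that
\[
\madm=\lim_{r\to+\infty}\frac{1}{2(n-1)\omega}\int_{\{|x|=r\}}V\cdot\frac{x}{|x|}\dif\sigma
\]
exists in $(-\infty,+\infty]$, and that it is finite exactly when $\Sc\in L^1$. Under $\CS^1_\tau$-decay with $\tau>(n-2)/2$, one may replace $V^i$ with the classical integrand $\partial_jg_{ij}-\partial_ig_{jj}$. Our main result is the following.

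\begin{Theorem}[isocapacitary masses and ADM mass]\label{thm:main}
Let $(M,g)$ be an $n$-dimensional asymptotically flat manifold with finite energy, $n\ge3$, whose scalar curvature has integrable negative part.
\begin{enumerate}
\item If $0\le\madm\le+\infty$, then
\[
\mip=\miso=\madm\qquad\text{for all }1\le p<n.
\]
\item If $\madm<0$, then
\[
\mip=\begin{cases}0&\text{for }1\le p<2,\\[1mm] \dfrac{2(p-1)}{p(n-1)}\,\madm&\text{for }2\le p<n.\end{cases}
\]
\end{enumerate}
\end{Theorem}

The hypotheses of~\cite[Theorem~1.3]{BFM} imply $\madm\ge0$ by the positive mass theorem (see~\cite{BFM2} for that range of decay), so that result is a special case of item~(1). More generally, \eqref{eq:BFM} holds for all $p$ in every setting where the positive mass theorem is known, see~\cite{SY,Wit,BW}. In the same way, the Riemannian Penrose inequality of Bray~\cite{Bra} and Bray--Lee~\cite{BL} for $n\le7$, and its recent extension to all dimensions~\cite{BZ}, hold with any $\mip$ in place of $\madm$.

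Item~(2) answers the question in~\cite{JLU}: the Schwarzschild spaces of negative mass have zero isoperimetric mass. It also shows a change of behaviour at $p=2$. For $p<2$ the inequality $\mip\ge0$ carries no information. For $p\ge2$ it is equivalent to $\madm\ge0$, and $\mip$ determines the ADM mass whatever its sign. For instance, Jauregui's mass of a $3$-dimensional end with negative ADM mass is $\madm/2$. In particular, the isocapacitary masses are not all equivalent in general.

We do not treat manifolds with no control on $\partial g$. For these, the three-dimensional results of~\cite{Ben,BF} are not covered by Theorem~\ref{thm:main}.

Our second result describes the exhaustions that realise a positive mass. Here $\{|x|\le r\}$ stands for the compact region bounded by the coordinate sphere of radius $r$.

\begin{Theorem}[optimal exhaustions are round and centred]\label{thm:shape}
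In the setting of Theorem~\ref{thm:main}, assume that $0<\madm<+\infty$ and let $1\le p<n$. Let $(\Omega_j)$ be an exhaustion with $\mip(\Omega_j)\to\madm$, and define $R_j$ by $|\Omega_j|_g=\omega R_j^n/n$. Then
\[
\big|\Omega_j\,\triangle\,\{|x|\le R_j\}\big|_g=o(|\Omega_j|_g)\qquad\text{as }j\to+\infty.
\]
\end{Theorem}

The lower bounds in Theorem~\ref{thm:main} come from coordinate balls. We extend the computation of Miao and Fan--Shi--Tam~\cite{FST} to capacities and to arbitrary centres, and for $p<2$ we use the far-away balls of~\cite{JLU}.

The main difficulty lies in the upper bounds, which concern arbitrary sets. Expanding perimeter and volume around the flat metric produces first-order terms that can be much larger than the contribution of the mass. We split the ADM integrand into the field of a point mass, the divergence of a skew-symmetric tensor and a negligible remainder. After this splitting, the large terms either cancel or are multiplied by the deviation of the unit normal from a radial field. The inequality of Fusco and Julin~\cite{FJ} then lets us absorb them into the Euclidean isoperimetric deficit. The outcome is a sharp asymptotic isoperimetric inequality that keeps track of both the deficit and the position of the set.

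We pass from perimeters to capacities by the classical level set argument (see~\cite[Chapter~2]{Maz}), which was used for the same purpose in~\cite[Theorem~5.5]{BFM} and~\cite{Ben}. Finally, we show that for $p\ge2$ an exhaustion whose quasi-local mass stays bounded below cannot drift away from the origin. This explains the threshold in item~(2).

\subsection*{Outline of the paper}
In Section~\ref{sec:prelim} we reduce the problem to metrics on $\R^n$ and state the decomposition of the ADM integrand. Section~\ref{sec:iso} contains the asymptotic isoperimetric inequality. In Section~\ref{sec:cap} we bound the quasi-local $p$-isocapacitary mass from below on balls and from above on arbitrary sets. Theorems~\ref{thm:main} and~\ref{thm:shape} are proved in Section~\ref{sec:proof}. The decomposition is proved in Appendix~\ref{app}.

\section{Preliminaries on asymptotically flat manifolds}\label{sec:prelim}

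From now on $(M,g)$ satisfies the assumptions of Theorem~\ref{thm:main}. We write $\ma=\madm$ and $t_+=\max\{t,0\}$.

\subsection{Reduction to a metric on $\R^n$}\label{sec:reduction}
Let $\eta\in(0,1/2]$ be a constant depending only on $n$, to be fixed in the proof of Theorem~\ref{thm:iso}. Choose $r_0$ so that $|g-\delta|\le\eta$ on $\{|x|\ge r_0\}$. Let $\chi\colon\R^n\to[0,1]$ be smooth, with $\chi=0$ near $\{|x|\le r_0\}$ and $\chi=1$ on $\{|x|\ge2r_0\}$. The metric $\delta+\chi(g-\delta)$ on $\R^n$ satisfies the same assumptions as $g$ and has the same ADM mass.

Domains containing $\{|x|\le 3r_0\}$ in the two manifolds correspond to each other. Corresponding domains have the same $\nc_p$, because competitors can be taken equal to $1$ on the domain, and their volumes differ by a fixed constant. Along any exhaustion $\nc_p(\Omega_j)\to+\infty$, by the Euclidean isoperimetric and Sobolev inequalities. Hence the two quasi-local masses differ by $o(1)$. It is therefore enough to prove our theorems when
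\begin{equation}\label{eq:reduced}
M=\R^n,\qquad g=\delta+h,\qquad |h|\le\eta,\qquad h\to0\text{ at infinity},\qquad\partial h\in L^2(\R^n),
\end{equation}
and we assume this in the rest of the paper.

Norms, traces, divergences, measures and balls $B_r(\xi)$ without the subscript $g$ are Euclidean. Capacities and masses always refer to $g$. Repeated indices are summed. For a set $F$ of finite measure we define the volume radii $r(F)$ and $R(F)$ by
\[
|F|=\frac\omega n\,r(F)^n,\qquad|F|_g=\frac\omega n\,R(F)^n .
\]
\emph{Terms written as $o(r^a)$, as $r\to+\infty$, may depend on $g$ and $p$, but they are uniform with respect to the sets and the centres involved.}

\subsection{Integral estimates}
For $1<q<n$, let $D^{1,q}$ be the space of $f\in L^{nq/(n-q)}(\R^n)$ with $\partial f\in L^q(\R^n)$. It is the completion of $\CS_c^\infty(\R^n)$ in the norm $\|\partial f\|_{L^q}$. The Sobolev inequality, applied to the compactly supported functions $(|h|-\varepsilon)_+$, gives $h\in D^{1,2}$.

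If $f\in L^q(\R^n)$ with $1<q<+\infty$, then
\begin{equation}\label{eq:small}
\sup_{r(F)\le r}\int_F|f|\dif x=o\big(r^{n-n/q}\big).
\end{equation}
Indeed, for every $L>0$ the integral is at most $\|f\|_{L^1(B_L(0))}+\|f\|_{L^q(\R^n\smallsetminus B_L(0))}|F|^{1-1/q}$.

We call a function or a vector field $Z$ \emph{negligible} if
\[
\sup_{r(F)\le r}\int_F|Z|\dif x=o(r).
\]
By~\eqref{eq:small}, every element of $L^1+L^{n/(n-1)}$ is negligible. If $f\in D^{1,2}$, then $|f||\partial f|\in L^{n/(n-1)}$ by H\"older's inequality. So, for $r(F)\le r$,
\begin{equation}\label{eq:smallf}
\int_F|f|\dif x=o\big(r^{\frac{n+2}{2}}\big),\qquad\int_F|f|^2\dif x=o(r^2),\qquad\int_F|f||\partial f|\dif x=o(r).
\end{equation}
Since $\sqrt{\det g}=1+\frac12\tr h+O(|h|^2)$, we get, with $r=r(F)$,
\begin{equation}\label{eq:volume}
|F|_g=|F|+\frac12\int_F\tr h\dif x+o(r^2),\qquad R(F)=r\,(1+o(1)).
\end{equation}

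Areas and energies are expanded in terms of
\[
S=(\tr h)\,\delta-h,\qquad U_i=\partial_jh_{ij}-\partial_i\tr h=-\partial_jS_{ij}.
\]
For every Euclidean unit vector $e$ and $1\le p<n$ we have
\begin{equation}\label{eq:density}
(g^{ij}e_ie_j)^{p/2}\sqrt{\det g}=1+\frac p2\,S(e,e)-\frac{p-1}2\tr h+O(|h|^2),
\end{equation}
with a constant depending only on $n$ and $p$. When $p=1$ and $e$ is the Euclidean unit normal of a hypersurface, the left-hand side is the density of its $g$-area with respect to its Euclidean area.

The field $U$ is the classical ADM integrand. It differs from the field in~\eqref{eq:V} by
\begin{equation}\label{eq:UV}
|U-V|\le C|h||\partial h|\in L^2\cap L^{n/(n-1)}.
\end{equation}
We will compare it with the field of a point mass, $\Gamma(x)=x/(\omega|x|^n)$, whose divergence is the Dirac mass at the origin. For all $y,\xi\in\R^n$,
\begin{equation}\label{eq:Gamma}
\int_F|\Gamma(x-y)|\dif x\le r(F),\qquad\int_{B_r(\xi)}\Gamma(x)\cdot(x-\xi)\dif x=\frac12\big(r^2-|\xi|^2\big)_+ .
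\end{equation}
The inequality holds because, for given $|F|$, the integral is largest when $F$ is a ball centred at $y$. The identity follows by testing $\dv\Gamma$ with $\frac12(r^2-|x-\xi|^2)_+$.

\begin{Proposition}[decomposition of the ADM integrand]\label{prop:decomposition}
Assume that $\ma$ is finite. There are a smooth skew-symmetric tensor $A\in D^{1,2}$ with $|A|\le\eta$ and a negligible vector field $Z$ such that
\[
U_i=2(n-1)\omega\,\ma\,\Gamma_i+\partial_jA_{ij}+Z_i\qquad\text{almost everywhere in }\R^n.
\]
\end{Proposition}

The proof is given in Appendix~\ref{app}.

\subsection{An equivalent concept of mass}
As in~\cite{Jau} and~\cite[Proposition~5.2]{BFM}, it is convenient to use a quasi-local mass that is affine in the capacity. We call a set \emph{admissible} if it is a domain, when $p=1$, and if it is compact with positive volume, when $p>1$. For an admissible $\Omega$ with $R=R(\Omega)$, we define $\tm_p(\Omega)$ by
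\begin{equation}\label{eq:tm}
\nc_p(\Omega)=R^{n-p}-\gamma_p\,\tm_p(\Omega)\,R^{2-p},\qquad\gamma_p=\frac{n-p}{2(1-\kappa_p)} .
\end{equation}

\begin{Lemma}\label{lem:equivalent}
Let $(\Omega_j)$ be a sequence of domains with $R(\Omega_j)\to+\infty$. Then $\mip(\Omega_j)$ and $\tm_p(\Omega_j)$ have the same upper limit and the same lower limit in $[-\infty,+\infty]$.
\end{Lemma}

\begin{proof}
We have $\mip(\Omega)=\Psi(R(\Omega),\nc_p(\Omega))$, where
\[
\Psi(R,c)=\frac{2(1-\kappa_p)}{n}\Big(R^nc^{-\frac2{n-p}}-c^{\frac{n-2}{n-p}}\Big)
\]
is decreasing in $c$. For fixed $\lambda\in\R$, Taylor's formula gives $\Psi(R,R^{n-p}-\gamma_p\lambda R^{2-p})\to\lambda$ as $R\to+\infty$. Hence $\tm_p(\Omega_j)\ge\lambda$ implies $\mip(\Omega_j)\ge\lambda+o(1)$, and $\tm_p(\Omega_j)\le\lambda$ implies $\mip(\Omega_j)\le\lambda+o(1)$.
\end{proof}

For $1<p<n$ we set
\[
\alpha=\frac{n-p}{p-1},\qquad\beta=\alpha+n=\frac{p(n-1)}{p-1}=\frac2{\kappa_p},
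\]
and we let $\pi_p$ be the probability measure $(\beta-2)s^{1-\beta}\dif s$ on $[1,+\infty)$. We let $\pi_1$ be the Dirac mass at $s=1$. The dependence of the quasi-local mass on the position of a set will be described by
\[
\Phi_p(\theta)=\int\Big(1-\frac{\theta^2}{s^2}\Big)_+\dif\pi_p(s),\qquad\theta\in[0,+\infty].
\]
This function is continuous and nonincreasing, and $\Phi_p(+\infty)=0$. Since $\int s^{-2}\dif\pi_p=1-\kappa_p$,
\begin{equation}\label{eq:Phi}
\Phi_p(\theta)=1-(1-\kappa_p)\theta^2\qquad\text{for }0\le\theta\le1 .
\end{equation}

\section{Sharp asymptotic isoperimetric inequality}\label{sec:iso}

In this section $C$ denotes constants depending only on $n$. For a domain $E\subset\R^n$ with outer Euclidean unit normal $\nu$, let
\[
D(E)=|\partial E|-\omega\,r(E)^{n-1}\ge0
\]
be its Euclidean isoperimetric deficit. We use the following result, which holds more generally for sets of finite perimeter.

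\begin{Theorem}[Fusco--Julin {\cite[Theorem~1.1]{FJ}}]\label{thm:FJ}
For every domain $E\subset\R^n$ there is a point $\xi\in\R^n$ such that, with $r=r(E)$,
\begin{equation}\label{eq:FJ}
\frac{|E\triangle B_r(\xi)|^2}{r^{n+1}}+\int_{\partial E}\Big|\nu-\frac{x-\xi}{|x-\xi|}\Big|^2\dif\sigma\le C\,D(E).
\end{equation}
\end{Theorem}

We fix one such point for each $E$ and call it the \emph{centre} of $E$. For a ball it is the usual centre. In this section we abbreviate
\[
r=r(E),\quad D=D(E),\quad B=B_r(\xi),\quad\rho=|x-\xi|,\quad N=\frac{x-\xi}{\rho},\quad X=\min\Big\{\frac\rho r,2\Big\}N .
\]
The field $X$ is a Lipschitz gradient field. It equals $(x-\xi)/r$ on $B_{2r}(\xi)$, and it satisfies $|X|\le2$ and $|\partial X|\le C/r$.

\begin{Lemma}\label{lem:euclid}
For every domain $E$ and every $\varepsilon\in(0,1]$,
\begin{equation}\label{eq:outside}
|E\smallsetminus B_{(1+\varepsilon)r}(\xi)|\le\frac{C}{\varepsilon}\,rD
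\end{equation}
and
\begin{equation}\label{eq:nuX}
\int_{\partial E}|\nu-X|^2\dif\sigma\le CD.
\end{equation}
\end{Lemma}

\begin{proof}
Let $\varphi$ be locally Lipschitz. The divergence theorem applies to $\varphi N$, as one sees by cutting off near $\xi$. Since $1-\nu\cdot N=\frac12|\nu-N|^2$, it gives
\begin{equation}\label{eq:traceid}
\int_{\partial E}\varphi\dif\sigma=\frac12\int_{\partial E}\varphi\,|\nu-N|^2\dif\sigma+\int_E\dv(\varphi N)\dif x .
\end{equation}
Take first $\varphi=1$, as in~\cite{FJ}. We have $\dv N=(n-1)/\rho$, $\int_B\dv N\dif x=\omega r^{n-1}$ and $|E\smallsetminus B|=|B\smallsetminus E|$. Therefore
\[
\frac12\int_{\partial E}|\nu-N|^2\dif\sigma=D+(n-1)\int_{E\triangle B}\Big|\frac1\rho-\frac1r\Big|\dif x .
\]
By~\eqref{eq:FJ}, it follows that
\begin{equation}\label{eq:weighted}
\int_{E\triangle B}\Big|\frac1\rho-\frac1r\Big|\dif x\le CD.
\end{equation}
The integrand is at least $\varepsilon/(2r)$ outside $B_{(1+\varepsilon)r}(\xi)$, which proves~\eqref{eq:outside}.

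Now let $\psi=|X-N|=\min\{|\rho/r-1|,1\}$. We have $\psi\le1$, $|\partial\psi|\le2/\rho$ and $\psi/\rho\le|1/\rho-1/r|$. Hence
\[
|\dv(\psi^2N)|\le(n+3)\Big|\frac1\rho-\frac1r\Big| .
\]
Since $\psi$ vanishes on $\partial B$, the integral of $\dv(\psi^2N)$ over $B$ is zero. By~\eqref{eq:weighted}, its integral over $E$ is then at most $CD$. So~\eqref{eq:traceid} and~\eqref{eq:FJ} give $\int_{\partial E}\psi^2\dif\sigma\le CD$. We obtain~\eqref{eq:nuX} from $|\nu-X|^2\le2|\nu-N|^2+2\psi^2$.
\end{proof}

The next lemma controls all the boundary error terms.

\begin{Lemma}[trace estimate]\label{lem:trace}
Let $f\in D^{1,2}$ be a fixed smooth tensor with $|f|\le\eta$. For every domain $E$,
\[
\int_{\partial E}|f|^2\dif\sigma\le C\eta^2D+o(r),\qquad\int_{\partial E}|f||\nu-X|\dif\sigma\le C\eta D+o(r).
\]
\end{Lemma}

\begin{proof}
By~\eqref{eq:traceid} with $\varphi=|f|^2$ and by~\eqref{eq:FJ},
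\[
\int_{\partial E}|f|^2\dif\sigma\le C\eta^2D+2\int_E|f||\partial f|\dif x+(n-1)\int_E\frac{|f|^2}{\rho}\dif x .
\]
Hardy's inequality bounds the last integral by $\|f/\rho\|_{L^2}\|f\|_{L^2(E)}\le C\|\partial f\|_{L^2}\|f\|_{L^2(E)}$. Both integrals on the right are therefore $o(r)$, by~\eqref{eq:smallf}. The second estimate follows from the first, from~\eqref{eq:nuX} and from $|f||\nu-X|\le\eta^{-1}|f|^2+\eta|\nu-X|^2$.
\end{proof}

\begin{Theorem}[sharp asymptotic isoperimetric inequality]\label{thm:iso}
Assume that $\ma$ is finite. If $\eta=\eta(n)$ is small enough, then every domain $E\subset\R^n$, with centre $\xi$ and $R=R(E)$, satisfies
\begin{equation}\label{eq:iso}
\tm_1(E)+\frac{D(E)}{(n-1)\omega R}\le\ma\Big(1-\frac{|\xi|^2}{R^2}\Big)_++o(1)\qquad\text{as }R\to+\infty.
\end{equation}
\end{Theorem}

\begin{proof}
We write $a\simeq b$ if $|a-b|\le C\eta D+o(r)$. By~\eqref{eq:density} with $p=1$, and by Lemma~\ref{lem:trace} with $f=h$,
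\begin{equation}\label{eq:step1}
|\partial E|_g\simeq|\partial E|+\frac12\int_{\partial E}S(\nu,\nu)\dif\sigma\simeq|\partial E|+\frac12\int_{\partial E}S(X,\nu)\dif\sigma .
\end{equation}
We have $\partial_j(S_{ij}X_i)=S_{ij}\partial_jX_i-U\cdot X$. The difference $S_{ij}\partial_jX_i-\frac{n-1}{r}\tr h$ vanishes on $B_{2r}(\xi)$ and is bounded by $C\eta/r$ elsewhere. The divergence theorem, \eqref{eq:outside} with $\varepsilon=1$, and~\eqref{eq:volume} then yield
\begin{equation}\label{eq:step2}
\frac12\int_{\partial E}S(X,\nu)\dif\sigma\simeq\frac{n-1}{r}\big(|E|_g-|E|\big)-\frac12\int_EU\cdot X\dif x .
\end{equation}

We evaluate the last integral by means of Proposition~\ref{prop:decomposition}. The negligible field $Z$ contributes $o(r)$, because $|X|\le2$. Since $A$ is skew-symmetric and $\partial X$ is symmetric,
\[
\int_EX_i\,\partial_jA_{ij}\dif x=\int_{\partial E}A(X,\nu)\dif\sigma=\int_{\partial E}A(X-\nu,\nu)\dif\sigma\simeq0,
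\]
by Lemma~\ref{lem:trace} with $f=A$. For the remaining term, \eqref{eq:Gamma}, \eqref{eq:FJ} and Young's inequality give
\[
|\ma|\int_{E\triangle B}|\Gamma||X|\dif x\le C|\ma|\,|E\triangle B|^{\frac1n}\le C|\ma|\,r^{\frac{n+1}{2n}}D^{\frac1{2n}}\le\eta D+C'r^{\frac{n+1}{2n-1}},
\]
where $C'$ depends on $n$, $\eta$ and $\ma$. The last exponent is smaller than $1$ because $n\ge3$. By the identity in~\eqref{eq:Gamma}, we conclude that
\begin{equation}\label{eq:step3}
\int_EU\cdot X\dif x\simeq2(n-1)\omega\,\ma\int_B\Gamma\cdot X\dif x=(n-1)\omega\,\ma\,r\Big(1-\frac{|\xi|^2}{r^2}\Big)_+ .
\end{equation}

Combining~\eqref{eq:step1}--\eqref{eq:step3} with $|\partial E|=\omega r^{n-1}+D$, we get
\[
|\partial E|_g\ge\omega r^{n-1}+\frac{n-1}{r}\big(|E|_g-|E|\big)-\frac{(n-1)\omega}{2}\,\ma\,r\Big(1-\frac{|\xi|^2}{r^2}\Big)_++(1-C\eta)D-o(r).
\]
Here $C$ depends only on $n$, and we fix $\eta$ so that $C\eta\le1/2$. By the concavity of $t\mapsto t^{(n-1)/n}$, the first two terms on the right add up to at least $\omega R^{n-1}$. Since $R/r\to1$, replacing $r$ with $R$ in the mass term costs $o(R)$, uniformly in $\xi$. On the other hand, \eqref{eq:tm} reads
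\[
|\partial E|_g=\omega R^{n-1}-\frac{(n-1)\omega}{2}\,\tm_1(E)\,R .
\]
Comparing the two expressions gives~\eqref{eq:iso}.
\end{proof}

\section{Relation between the ADM mass and the $p$-isocapacitary mass}\label{sec:cap}

From here on, constants may depend on $g$, on $p$ and on the sequence of sets under consideration, but not on the index $j$.

\subsection{Coordinate balls}
We begin with the lower bound, for which an explicit competitor is enough.

\begin{Lemma}\label{lem:balls}
Let $1\le p<n$. If $\ma$ is finite, then
\[
\tm_p\big(\overline B_r(\xi)\big)\ge\ma\,\Phi_p(|\xi|/r)+o(1)\qquad\text{as }r\to+\infty,
\]
uniformly in $\xi\in\R^n$. If $\ma=+\infty$, then $\tm_p(\overline B_r(0))\to+\infty$.
\end{Lemma}

\begin{proof}
Let $\rho=|x-\xi|$ and $N=(x-\xi)/\rho$, and set
\[
a(s)=\frac12\int_{\partial B_s(\xi)}S(N,N)\dif\sigma,\qquad b(s)=\frac12\int_{B_s(\xi)}\tr h\dif x,
\]
\[
\mathcal M(s)=\frac{1}{(n-1)\omega s^2}\int_{B_s(\xi)}U\cdot(x-\xi)\dif x .
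\]
The divergence theorem for the field $S_{ij}(x-\xi)_i/s$ gives
\begin{equation}\label{eq:ab}
a(s)-\frac{n-1}{s}\,b(s)=-\frac{(n-1)\omega}{2}\,s\,\mathcal M(s).
\end{equation}
We claim that
\begin{equation}\label{eq:capball}
\frac{\nc_p(\overline B_r(\xi))}{r^{n-p}}\le1+\frac{(n-p)\,b(r)}{\omega r^n}-\gamma_p\,r^{2-n}\int\mathcal M(rs)\dif\pi_p(s)+o(r^{2-n}).
\end{equation}

Let $p=1$. By~\eqref{eq:density} and Lemma~\ref{lem:trace}, where now $D=0$, we have $|\partial B_r(\xi)|_g=\omega r^{n-1}+a(r)+o(r)$. The claim then follows from~\eqref{eq:ab}.

Let $p>1$. By approximation, we may use $v=\min\{1,(r/\rho)^\alpha\}$ as a competitor. Outside the ball we have $|\partial v|^p=\alpha^pr^{n-p+\alpha}\rho^{-\beta}$, so~\eqref{eq:density} gives
\[
\frac{\En_g(v)}{r^{n-p}}=1+\frac{\alpha r^\alpha}{\omega}\int_r^{+\infty}s^{-\beta}\big(p\,a(s)-(p-1)b'(s)\big)\dif s+O\bigg(r^\alpha\int_{\{\rho>r\}}\rho^{-\beta}|h|^2\dif x\bigg).
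\]
The last term is $o(r^{2-n})$, as one sees by applying~\eqref{eq:smallf} on dyadic annuli. We integrate the term containing $b'$ by parts. There is no contribution from infinity, since $b(s)=O(s^n)$ and $\beta>n$. Using $(p-1)\beta=p(n-1)$ and~\eqref{eq:ab}, we find
\[
\int_r^{+\infty}s^{-\beta}\big(p\,a-(p-1)b'\big)\dif s=(p-1)r^{-\beta}b(r)-\frac{p(n-1)\omega}{2(\beta-2)}\,r^{2-\beta}\int\mathcal M(rs)\dif\pi_p(s).
\]
As $\alpha p(n-1)=2(\beta-2)\gamma_p$, this proves~\eqref{eq:capball}.

Now let $R=R(B_r(\xi))$. By~\eqref{eq:smallf} we have $(b(r)/r^n)^2=o(r^{2-n})$. Thus~\eqref{eq:volume} gives
\[
\frac{R^{n-p}}{r^{n-p}}=1+\frac{(n-p)\,b(r)}{\omega r^n}+o(r^{2-n}).
\]
Subtracting~\eqref{eq:capball}, we obtain
\begin{equation}\label{eq:lowerball}
\tm_p\big(\overline B_r(\xi)\big)\ge\Big(\frac rR\Big)^{2-p}\bigg(\int\mathcal M(rs)\dif\pi_p(s)+o(1)\bigg),
\end{equation}
where $r/R\to1$.

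Suppose that $\ma$ is finite. In the decomposition of Proposition~\ref{prop:decomposition}, the term $\partial_jA_{ij}$ does not contribute to $\mathcal M$, by skew-symmetry. Hence~\eqref{eq:Gamma} gives $\mathcal M(s)=\ma(1-|\xi|^2/s^2)_++o(1)$, and the first statement follows from~\eqref{eq:lowerball}.

Suppose that $\ma=+\infty$ and $\xi=0$. Since $U-V$ is negligible by~\eqref{eq:UV},
\[
\mathcal M(s)=\frac{1}{(n-1)\omega s^2}\int_0^st\bigg(\int_{\partial B_t(0)}V\cdot N\dif\sigma\bigg)\dif t+o(1)\longrightarrow+\infty .
\]
The second statement follows from~\eqref{eq:lowerball} as well.
\end{proof}

\subsection{Sharp asymptotic $p$-isocapacitary inequality}\label{sec:levels}
We now integrate Theorem~\ref{thm:iso} along the level sets of almost optimal competitors.

\begin{Theorem}[sharp asymptotic $p$-isocapacitary inequality]\label{thm:cap}
Assume that $\ma$ is finite and let $1\le p<n$. Every sequence of admissible sets $\Omega_j$ with $R_j=R(\Omega_j)\to+\infty$ satisfies
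\[
\limsup_{j\to+\infty}\tm_p(\Omega_j)\le\ma_+ .
\]
\end{Theorem}

\begin{proof}
For $p=1$ this is contained in Theorem~\ref{thm:iso}. Let $p>1$, and choose $v_j\in\CS_c^\infty(\R^n)$ with $v_j\ge1$ on $\Omega_j$ and
\begin{equation}\label{eq:vj}
\En_g(v_j)\le\nc_p(\Omega_j)+R_j^{1-p}.
\end{equation}
By Sard's theorem, the regular values of $v_j$ in $(0,1)$ form an open set $I_j$ of full measure. The function $s(t)=R(\{v_j\ge t\})/R_j$ is strictly decreasing on $(0,1)$ and larger than $1$. On $I_j$ it is smooth, and the coarea formula gives
\[
\int_{\{v_j=t\}}|\mathrm Dv_j|_g^{-1}\dif\sigma_g=-\omega R_j^n\,s(t)^{n-1}s'(t).
\]
It therefore maps $I_j$ diffeomorphically onto an open set $G_j\subset(1,+\infty)$. For $s=s(t)\in G_j$ we set $E_j^s=\{v_j\ge t\}$. This is a domain containing $\Omega_j$, with $R(E^s_j)=sR_j$.

For $t\in I_j$, H\"older's inequality on $\{v_j=t\}$ gives
\[
1\le\bigg(\int_{\{v_j=t\}}|\mathrm Dv_j|_g^{p-1}\dif\sigma_g\bigg)^{\frac1p}\Bigg(\frac{\omega R_j^n\,s(t)^{n-1}|s'(t)|}{|\partial E_j^{s(t)}|_g^{p/(p-1)}}\Bigg)^{\frac{p-1}p}.
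\]
We integrate in $t$ and apply H\"older's inequality and the coarea formula once more. Expressing the area through~\eqref{eq:tm}, we obtain
\begin{equation}\label{eq:mazya}
\bigg(\frac{\En_g(v_j)}{R_j^{n-p}}\bigg)^{-\frac1{p-1}}\le\alpha\int_{G_j}s^{-\alpha-1}\Big(1-\gamma_1\tm_1(E_j^s)(sR_j)^{2-n}\Big)^{-\frac p{p-1}}\dif s .
\end{equation}
For $s>1$, define
\[
q_j(s)=\begin{cases}\kappa_p(sR_j)^{n-2}\Big[\big(1-\gamma_1\tm_1(E_j^s)(sR_j)^{2-n}\big)^{-\frac p{p-1}}-1\Big]&\text{if }s\in G_j,\\[1mm]-\kappa_p(sR_j)^{n-2}&\text{if }s\notin G_j.\end{cases}
\]
Since $\kappa_p(\beta-2)=2(1-\kappa_p)$, the right-hand side of~\eqref{eq:mazya} equals
\[
1+\frac{\gamma_p}{p-1}R_j^{2-n}\int q_j\dif\pi_p .
\]
By~\eqref{eq:vj}, \eqref{eq:tm} and the convexity of $z\mapsto z^{-1/(p-1)}$, the left-hand side is at least
\[
1+\frac1{p-1}\Big(\gamma_p\tm_p(\Omega_j)R_j^{2-n}-R_j^{1-n}\Big).
\]
Consequently,
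\begin{equation}\label{eq:average}
\tm_p(\Omega_j)\le\int q_j\dif\pi_p+\frac1{\gamma_pR_j}.
\end{equation}

On $G_j$, the value $q_j(s)$ is an increasing function of $\tm_1(E_j^s)$. Moreover, $\kappa_p\gamma_1\,p/(p-1)=1$. Hence, for each fixed $\lambda\in\R$,
\begin{equation}\label{eq:Q}
s\in G_j\ \text{ and }\ \tm_1(E_j^s)\le\lambda\quad\Longrightarrow\quad q_j(s)\le\lambda+o(1)
\end{equation}
as $j\to+\infty$, uniformly in $s$. Outside $G_j$ the function $q_j$ is negative. So Theorem~\ref{thm:iso} gives
\begin{equation}\label{eq:qupper}
\sup_{s>1}q_j(s)\le\ma_++o(1),
\end{equation}
and the conclusion follows from~\eqref{eq:average}.
\end{proof}

\subsection{Sets with quasi-local mass bounded below}
The argument above used neither the deficit nor the centre in~\eqref{eq:iso}. Keeping both gives a finer statement.

\begin{Proposition}\label{prop:round}
Assume that $\ma$ is finite and let $1\le p<n$. Let $\Omega_j$ be admissible sets with $R_j=R(\Omega_j)\to+\infty$ and $\inf_j\tm_p(\Omega_j)>-\infty$. After passing to a subsequence, there are points $z_j\in\R^n$ with $|z_j|/R_j\to\theta\in[0,+\infty]$ such that
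\begin{enumerate}
\item $|\Omega_j\triangle B_{R_j}(z_j)|=o(R_j^n)$;
\item $|\Omega_j\smallsetminus B_{\lambda R_j}(z_j)|=O(R_j^2)$ for every fixed $\lambda>1$;
\item $\limsup_j\tm_p(\Omega_j)\le\ma\,\Phi_p(\theta)$.
\end{enumerate}
\end{Proposition}

\begin{proof}
If $p=1$, let $z_j$ be the centre of $\Omega_j$ and extract a subsequence along which $|z_j|/R_j$ converges in $[0,+\infty]$. Theorem~\ref{thm:iso} gives item~(3) and $D(\Omega_j)=O(R_j)$. Since $r(\Omega_j)/R_j\to1$, items~(1) and~(2) follow from~\eqref{eq:FJ} and~\eqref{eq:outside}.

Let $p>1$, and keep the notation of the previous proof. We will use the following observation, also along subsequences. Let $(s_j)$ be a bounded sequence in $(1,+\infty)$ such that $q_j(s_j)$ is bounded below. Then $s_j\in G_j$ for large $j$, and $\tm_1(E_j^{s_j})$ is bounded below by~\eqref{eq:Q}. Theorem~\ref{thm:iso} therefore gives
\begin{equation}\label{eq:deficit}
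D(E_j^{s_j})=O(R_j).
\end{equation}

\emph{Step 1: proof of (1) and (2).} Fix $\varepsilon\in(0,1)$. By~\eqref{eq:average} and~\eqref{eq:qupper}, the integrals of $q_j$ over $(1,1+\varepsilon)$ with respect to $\pi_p$ are bounded below. So there are $s_j\in(1,1+\varepsilon)$ with $q_j(s_j)$ bounded below. Let $\xi_j^\varepsilon$ be the centre of $E_j^{s_j}$. Since $\Omega_j\subset E_j^{s_j}$ and $r(E_j^{s_j})=s_jR_j(1+o(1))$, \eqref{eq:deficit} and~\eqref{eq:outside} imply
\begin{equation}\label{eq:almostin}
|\Omega_j\smallsetminus B_{(1+2\varepsilon)R_j}(\xi^\varepsilon_j)|=O(R_j^2)=o(R_j^n).
\end{equation}
As $r(\Omega_j)/R_j\to1$, it follows that $\limsup_jR_j^{-n}|\Omega_j\triangle B_{R_j}(\xi_j^\varepsilon)|\le C(n)\varepsilon$.

Let $z_j$ minimise $z\mapsto|\Omega_j\triangle B_{R_j}(z)|$. Since $\varepsilon$ is arbitrary, item~(1) holds. Together with~\eqref{eq:almostin}, it forces $\limsup_j|z_j-\xi^\varepsilon_j|/R_j\le2\varepsilon$. Thus~\eqref{eq:almostin} gives item~(2) for $\lambda\ge1+5\varepsilon$, and hence for every $\lambda>1$. We pass to a subsequence along which $|z_j|/R_j$ has a limit $\theta\in[0,+\infty]$.

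\emph{Step 2: blow-down of the competitors.} Set
\[
w_j(y)=v_j(z_j+R_jy),\qquad g_j(y)=\delta+h(z_j+R_jy).
\]
By~\eqref{eq:vj} and the lower bound on $\tm_p(\Omega_j)$, we have $\En_{g_j}(w_j)=R_j^{p-n}\En_g(v_j)\le1+o(1)$. Up to a subsequence, $w_j$ converges weakly in $D^{1,p}$ and almost everywhere to a function $w$. By item~(1), $w\ge1$ almost everywhere on $B_1(0)$.

For each $\varepsilon>0$, the measure of $\{|g_j-\delta|>\varepsilon\}$ tends to zero. Hence $\partial w_j$, multiplied by the indicator function of $\{|g_j-\delta|\le\varepsilon\}$, still converges weakly to $\partial w$ in $L^p$. Lower semicontinuity gives $\En_\delta(w)\le1+C\varepsilon$, and so $\En_\delta(w)\le1$.

On the convex set of functions in $D^{1,p}$ that are at least $1$ on $B_1(0)$, the strictly convex functional $\En_\delta$ has minimum $1$, attained only at the capacitary potential of the ball. Therefore
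\[
w(y)=\min\{1,|y|^{-\alpha}\}.
\]

\emph{Step 3: proof of (3).} We claim that, for every $s>1$,
\begin{equation}\label{eq:pointwise}
\limsup_{j\to+\infty}q_j(s)\le\ma\Big(1-\frac{\theta^2}{s^2}\Big)_+ .
\end{equation}
We may assume that the upper limit is finite, and we work along a subsequence realising it. By~\eqref{eq:deficit} and~\eqref{eq:FJ}, the centres $\xi_j$ of the sets $E_j^s=\{v_j\ge t_j\}$ satisfy
\[
|E_j^s\triangle B_{sR_j}(\xi_j)|=o(R_j^n).
\]
Since $\Omega_j\subset E_j^s$, item~(1) shows that $\zeta_j=(\xi_j-z_j)/R_j$ is bounded. Along a further subsequence, $\zeta_j\to\zeta$, $t_j\to t$, and the indicator functions of $\{w_j\ge t_j\}$ converge almost everywhere to that of $B_s(\zeta)$.

It follows that $w\ge t$ inside $B_s(\zeta)$ and $w\le t$ outside. Hence $w$ is constant on $\partial B_s(\zeta)$. Since $s>1$, the explicit form of $w$ forces $\zeta=0$. Thus $|\xi_j|/R(E_j^s)\to\theta/s$, and~\eqref{eq:pointwise} follows from Theorem~\ref{thm:iso} and~\eqref{eq:Q}.

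By~\eqref{eq:qupper}, the functions $q_j$ are uniformly bounded above for large $j$. We can therefore apply Fatou's lemma to the upper limit in~\eqref{eq:average}, and~\eqref{eq:pointwise} gives item~(3).
\end{proof}

So far the sets were not required to exhaust $\R^n$. If they do and $\theta>1$, they contain a large ball around the origin that lies far from their bulk. This ball has a large cost in capacity, whereas~\eqref{eq:tm} only allows a cost of order $R_j^{2-p}$. The next lemma makes this precise. The truncation in its proof is similar in spirit to the reduction to bounded sets in~\cite{DMM}.

\begin{Lemma}[no drift for $p\ge2$]\label{lem:nodrift}
In Proposition~\ref{prop:round}, assume in addition that $2\le p<n$ and that $(\Omega_j)$ is an exhaustion. Then $\theta\le1$.
\end{Lemma}

\begin{proof}
Suppose that $\theta>1$. Choose $\lambda>1$ and $d>0$ with $\lambda+3d<\theta$, and set
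\[
\Omega_j'=\Omega_j\cap\overline B_{\lambda R_j}(z_j).
\]
By item~(2), $R_j^n-CR_j^2\le R(\Omega'_j)^n\le R_j^n$. Theorem~\ref{thm:cap}, applied to the compact sets $\Omega_j'$, then gives $\nc_p(\Omega_j')\ge R_j^{n-p}-CR_j^{2-p}$. On the other hand, $\nc_p(\Omega_j)\le R_j^{n-p}+CR_j^{2-p}$, because $\tm_p(\Omega_j)$ is bounded below. Since $p\ge2$, we conclude that
\begin{equation}\label{eq:gap}
\nc_p(\Omega_j)-\nc_p(\Omega_j')\le CR_j^{2-p}\le C .
\end{equation}

Let $u_j$ and $u_j'$ be the $p$-capacitary potentials of $\Omega_j$ and $\Omega_j'$, that is, the minimisers of $\En_g$ in the $D^{1,p}$-closures of the respective sets of competitors. Each takes values in $[0,1]$, equals $1$ almost everywhere on its compact set, and is $p$-harmonic for $g$ outside it. Since $\Omega_j'\subset\Omega_j$, we have $\En_g((u_j+u_j')/2)\ge\nc_p(\Omega'_j)$. Clarkson's inequality for $p\ge2$ and~\eqref{eq:gap} yield
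\begin{equation}\label{eq:clarkson}
\En_g\Big(\frac{u_j-u_j'}{2}\Big)\le\frac{\En_g(u_j)+\En_g(u_j')}{2}-\En_g\Big(\frac{u_j+u_j'}{2}\Big)\le\frac{\nc_p(\Omega_j)-\nc_p(\Omega_j')}{2}\le C .
\end{equation}

We claim that there is $c>0$ such that, for all large $j$,
\begin{equation}\label{eq:harnack}
1-u_j'\ge c\qquad\text{on }B_{dR_j}(0).
\end{equation}
For $k=0,1,2,\dots$, let $B^k$ be the ball of radius $dR_j$ centred at $-kdR_j\,z_j/|z_j|$. For large $j$, these centres are at distance at least $|z_j|>(\lambda+3d)R_j$ from $z_j$. So the concentric balls of twice the radius do not meet $\Omega'_j$, and $1-u_j'$ is nonnegative and $p$-harmonic on them. The Harnack inequality~\cite[Theorem~6.2]{HKM} gives
\[
\sup_{B^k}(1-u_j')\le C_H\inf_{B^k}(1-u_j'),
\]
where $C_H$ depends only on $n$ and $p$, because $|h|\le1/2$. By the Sobolev inequality,
\[
|\{u_j'>1/2\}|\le C\,\nc_p(\Omega_j')^{\frac n{n-p}}\le CR_j^n .
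\]
Hence there is $k_0$, independent of $j$, such that one of $B^0,\dots,B^{k_0}$ contains a point where $u_j'\le1/2$. Consecutive balls overlap, so~\eqref{eq:harnack} holds with $c=C_H^{-k_0-1}/2$.

Now fix $L>0$. For large $j$, the ball $B_L(0)$ is contained in $\Omega_j\cap B_{dR_j}(0)$, so $u_j-u_j'\ge c$ almost everywhere on it. The Sobolev inequality and~\eqref{eq:clarkson} give $c^pL^{n-p}\le C$, with $C$ independent of $L$. This is false for large $L$.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:shape}}\label{sec:proof}

By Section~\ref{sec:reduction} and Lemma~\ref{lem:equivalent}, we may assume~\eqref{eq:reduced} and use $\tm_p$ in place of the quasi-local $p$-isocapacitary mass.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We distinguish three cases.

\emph{Case 1: $0\le\ma\le+\infty$.} Lemma~\ref{lem:balls}, applied to the exhaustion $\overline B_j(0)$, gives $\mip\ge\ma$. If $\ma=+\infty$, there is nothing more to prove. Otherwise, the opposite inequality is Theorem~\ref{thm:cap}.

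\emph{Case 2: $\ma<0$ and $1\le p<2$.} Theorem~\ref{thm:cap} gives $\mip\le0$. For the opposite inequality we adapt the construction of~\cite{JLU}. Since $p<2$, we can choose $r_j\ge j$ so large that $\nc_p(\overline B_j(0))=o(r_j^{2-p})$. Take points $\xi_j$ with $|\xi_j|=3jr_j$, and consider the disjoint union
\[
\Omega_j=\overline B_j(0)\cup\overline B_{r_j}(\xi_j).
\]
Since $\Phi_p(3j)\to0$, Lemma~\ref{lem:balls} gives $\nc_p(\overline B_{r_j}(\xi_j))\le R(B_{r_j}(\xi_j))^{n-p}+o(r_j^{2-p})$. The capacity is subadditive, and $R(\Omega_j)\ge R(B_{r_j}(\xi_j))=r_j(1+o(1))$. Therefore
\[
\nc_p(\Omega_j)\le R(\Omega_j)^{n-p}+o\big(R(\Omega_j)^{2-p}\big),
\]
that is, $\liminf_j\tm_p(\Omega_j)\ge0$. A subsequence of $(\Omega_j)$ is increasing, and is thus an exhaustion. Hence $\mip\ge0$.

\emph{Case 3: $\ma<0$ and $2\le p<n$.} Let $e$ be a unit vector and $0\le\theta<1$. The balls $\overline B_j(\theta je)$ form an exhaustion, so $\mip\ge\ma\,\Phi_p(\theta)$ by Lemma~\ref{lem:balls}. Letting $\theta\to1^-$ in~\eqref{eq:Phi}, we get $\mip\ge\kappa_p\ma$.

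Conversely, let $(\Omega_j)$ be an exhaustion with $\ell=\limsup_j\tm_p(\Omega_j)>-\infty$. Passing to a subsequence, we may assume that $\tm_p(\Omega_j)\to\ell$. Proposition~\ref{prop:round} and Lemma~\ref{lem:nodrift} give $\ell\le\ma\,\Phi_p(\theta)$ for some $\theta\le1$. Since $\Phi_p(\theta)\ge\Phi_p(1)=\kappa_p$ and $\ma<0$, we obtain $\ell\le\kappa_p\ma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shape}]
Every subsequence of $(\Omega_j)$ has a further subsequence to which Proposition~\ref{prop:round} applies. Item~(3) reads $\ma\le\ma\,\Phi_p(\theta)$. Since $\ma>0$, \eqref{eq:Phi} and the monotonicity of $\Phi_p$ force $\theta=0$. Item~(1) then gives $|\Omega_j\triangle B_{R_j}(0)|=o(R_j^n)$ along that subsequence. The same therefore holds along the whole sequence.
\end{proof}

\begin{Remark}
The coefficient $\kappa_p$ can be seen by hand when $n=3$, $p=2$ and $g=(1+\ma/(2|x|))^4\delta$ outside a compact set. Let $|\xi|=\theta r$ with $\theta<1$ fixed. For large $r$, the ball $B_r(\xi)$ has capacity $r+\ma/2$ and volume
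\[
\frac{4\pi}3r^3+6\pi\ma\,r^2\Big(1-\frac{\theta^2}3\Big)+O(r).
\]
Its quasi-local $2$-isocapacitary mass thus tends to $\ma(1-\theta^2/2)=\ma\,\Phi_2(\theta)$. If $\ma<0$, this increases to $\ma/2$ as $\theta\to1^-$.
\end{Remark}

\appendix

\section{Decomposition of the ADM integrand}\label{app}

\begin{proof}[Proof of Proposition~\ref{prop:decomposition}]
We use the Helmholtz decomposition of $U$. Let $T_{ij}$ be the Fourier multiplier with symbol $\zeta_i\zeta_j/|\zeta|^2$. Up to sign it is a product of two Riesz transforms, so it is bounded on $L^q(\R^n)$ for every $1<q<+\infty$, see~\cite[Chapters~II and~III]{Ste}. It commutes with derivatives, and is therefore bounded on $D^{1,2}$ as well. For a vector field $W$ we write $(TW)_i=T_{ik}W_k$. Set
\[
A^0_{ij}=T_{jk}h_{ik}-T_{ik}h_{jk}\in D^{1,2}.
\]
This tensor is skew-symmetric. It is smooth, because $\Delta A^0_{ij}=\partial_j\partial_kh_{ik}-\partial_i\partial_kh_{jk}$ is smooth. The identity $\partial_jT_{jk}=\partial_k$ holds on $\CS_c^\infty$, and by density on $D^{1,2}$. It gives
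\[
\partial_jA^0_{ij}=\partial_kh_{ik}-T_{ik}\partial_jh_{jk},\qquad(TU)_i=T_{ik}\partial_jh_{jk}-\partial_i\tr h .
\]
Adding the two identities, we obtain
\begin{equation}\label{eq:helmholtz}
U_i=\partial_jA^0_{ij}+(T(U-V))_i+(TV)_i .
\end{equation}
We treat the three terms in turn.

\emph{The first term.} The tensor $A^0$ need not be bounded, so we truncate it. Let $\phi\colon\R\to\R$ be smooth, odd and $1$-Lipschitz, with $|\phi|\le\eta/n$ and $\phi(t)=t$ for $|t|\le\eta/(2n)$. Then $A_{ij}=\phi(A^0_{ij})$ is smooth and skew-symmetric, belongs to $D^{1,2}$, and satisfies $|A|\le\eta$. The derivative $\partial(A^0-A)$ lies in $L^2$ and vanishes outside $\{|A^0|\ge\eta/(2n)\}$. This set has finite measure, since $A^0\in L^{2n/(n-2)}$. Hence $\partial(A^0-A)$ is integrable, and in particular negligible.

\emph{The second term.} By~\eqref{eq:UV}, $T(U-V)$ belongs to $L^{n/(n-1)}$, so it is negligible.

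\emph{The third term.} Since $\ma$ is finite, \eqref{eq:V} shows that $f=\dv V$ is integrable, and
\[
\int_{\R^n}f\dif x=2(n-1)\omega\,\ma .
\]
As $n\ge3$, we have $\Gamma\in L^1+L^2$, and so $\Gamma*f\in L^1+L^2$. The fields $TV\in L^2$ and $\Gamma*f$ are both curl-free and have divergence $f$, in the sense of distributions. Their difference is thus harmonic and lies in $L^1+L^2$. By the mean value property it vanishes. Therefore
\[
TV(x)-2(n-1)\omega\,\ma\,\Gamma(x)=\int_{\R^n}\big(\Gamma(x-y)-\Gamma(x)\big)f(y)\dif y=:Z^0(x).
\]
It remains to show that $Z^0$ is negligible. Let
\[
e_r(y)=\frac1r\sup_{r(F)\le r}\int_F|\Gamma(x-y)-\Gamma(x)|\dif x .
\]
This function is lower semicontinuous in $y$, and $e_r\le2$ by~\eqref{eq:Gamma}. For fixed $y$, the field $\Gamma(\cdot-y)-\Gamma$ is locally integrable and is $O(|x|^{-n})$ at infinity. It thus belongs to $L^1+L^{n/(n-1)}$, and so $e_r(y)\to0$ as $r\to+\infty$. By Tonelli's theorem and dominated convergence,
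\[
\frac1r\sup_{r(F)\le r}\int_F|Z^0|\dif x\le\int_{\R^n}e_r(y)|f(y)|\dif y\longrightarrow0 .
\]

The proposition follows from~\eqref{eq:helmholtz}, with $Z_i=\partial_j(A^0-A)_{ij}+(T(U-V))_i+Z^0_i$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADM} Arnowitt R., Deser S., Misner C.W., Coordinate invariance and energy expressions in general relativity, \emph{Phys. Rev.} \textbf{122} (1961), 997--1006.

\bibitem{Bar} Bartnik R., The mass of an asymptotically flat manifold, \emph{Comm. Pure Appl. Math.} \textbf{39} (1986), 661--693.

\bibitem{Ben} Benatti L., The equivalence of isocapacitary notions of mass, arXiv:2511.11155.

\bibitem{BF} Benatti L., Fogagnolo M., An isoperimetric characterization of a new ADM-like mass for $C^0$-asymptotically flat manifolds, arXiv:2608.27103.

\bibitem{BFM} Benatti L., Fogagnolo M., Mazzieri L., Nonlinear isocapacitary concepts of mass in 3-manifolds with nonnegative scalar curvature, \emph{SIGMA} \textbf{19} (2023), 091, arXiv:2305.01453.

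\bibitem{BFM2} Benatti L., Fogagnolo M., Mazzieri L., On the isoperimetric Riemannian Penrose inequality, \emph{Comm. Pure Appl. Math.} \textbf{78} (2025).

\bibitem{BZ} Bi Y., Zhu J., Riemannian Penrose inequality in all dimensions, arXiv:2605.00680.

\bibitem{Bra} Bray H.L., Proof of the Riemannian Penrose inequality using the positive mass theorem, \emph{J. Differential Geom.} \textbf{59} (2001), 177--267.

\bibitem{BL} Bray H.L., Lee D.A., On the Riemannian Penrose inequality in dimensions less than eight, \emph{Duke Math. J.} \textbf{148} (2009), 81--106.

\bibitem{BW} Brendle S., Wang Y., A dimension descent scheme for the positive mass theorem in arbitrary dimension, arXiv:2604.08473.

\bibitem{CESY} Chodosh O., Eichmair M., Shi Y., Yu H., Isoperimetry, scalar curvature, and mass in asymptotically flat Riemannian 3-manifolds, \emph{Comm. Pure Appl. Math.} \textbf{74} (2021), 865--905.

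\bibitem{Chr} Chru\'sciel P.T., Boundary conditions at spatial infinity from a Hamiltonian point of view, in Topological Properties and Global Structure of Space-Time, Plenum, New York, 1986, 49--59.

\bibitem{DMM} De Philippis G., Marini M., Mukoseeva E., The sharp quantitative isocapacitary inequality, \emph{Rev. Mat. Iberoam.} \textbf{37} (2021), 2191--2228.

\bibitem{DS} Denisov V.I., Solov'ev V.O., The energy determined in general relativity on the basis of the traditional Hamiltonian approach does not have physical meaning, \emph{Theoret. and Math. Phys.} \textbf{56} (1983), 832--841.

\bibitem{EM} Eichmair M., Metzger J., Unique isoperimetric foliations of asymptotically flat manifolds in all dimensions, \emph{Invent. Math.} \textbf{194} (2013), 591--630.

\bibitem{FST} Fan X.-Q., Shi Y., Tam L.-F., Large-sphere and small-sphere limits of the Brown--York mass, \emph{Comm. Anal. Geom.} \textbf{17} (2009), 37--72.

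\bibitem{FJ} Fusco N., Julin V., A strong form of the quantitative isoperimetric inequality, \emph{Calc. Var. Partial Differential Equations} \textbf{50} (2014), 925--937.

\bibitem{GH} Graf M., Hafemann E., Coordinate isoperimetric mass and a positive mass theorem for distributional scalar curvature, arXiv:2610.08615.

\bibitem{HKM} Heinonen J., Kilpel\"ainen T., Martio O., Nonlinear potential theory of degenerate elliptic equations, Oxford University Press, New York, 1993.

\bibitem{Hui} Huisken G., An isoperimetric concept for mass and quasilocal mass, \emph{Oberwolfach Rep.} \textbf{3} (2006), 87--88.

\bibitem{Jau} Jauregui J.L., ADM mass and the capacity-volume deficit at infinity, arXiv:2002.08941.

\bibitem{JL} Jauregui J.L., Lee D.A., Lower semicontinuity of mass under $C^0$ convergence and Huisken's isoperimetric mass, \emph{J. Reine Angew. Math.} \textbf{756} (2019), 227--257.

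\bibitem{JLU} Jauregui J.L., Lee D.A., Unger R., A note on Huisken's isoperimetric mass, arXiv:2408.08871.

\bibitem{Maz} Maz'ya V., Sobolev spaces with applications to elliptic partial differential equations, 2nd ed., Springer, Heidelberg, 2011.

\bibitem{SY} Schoen R., Yau S.-T., On the proof of the positive mass conjecture in general relativity, \emph{Comm. Math. Phys.} \textbf{65} (1979), 45--76.

\bibitem{Ste} Stein E.M., Singular integrals and differentiability properties of functions, Princeton University Press, Princeton, 1970.

\bibitem{Wit} Witten E., A new proof of the positive energy theorem, \emph{Comm. Math. Phys.} \textbf{80} (1981), 381--402.

\end{thebibliography}

\end{document}
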